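\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\Fol}{\operatorname{Fol}}

\begin{document}

\title{Loomis--Whitney type estimates for the linear F\o lner functions of Grigorchuk groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov's linear F\o lner function of a group $G$ is defined by replacing finite subsets of $G$ with finite-dimensional subspaces of the group algebra $\kk[G]$. Torsion can lower it from exponential to linear. We show that, over any field, it is superpolynomial for all Grigorchuk groups of intermediate growth and all finitely generated branch groups, and at least exponential for the first Grigorchuk group. The first assertion is optimal: for suitable torsion Grigorchuk groups, the function falls infinitely often below any prescribed superpolynomial function. The lower bounds come from a sharp Loomis--Whitney type inequality for subspaces of tensor products, which needs no invariant order.
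\end{abstract}

\section{Introduction}

The isoperimetric problem in a group asks how large a set must be in order to be almost invariant under the generators. Let $G$ be a group with a finite symmetric generating set $S$. Its F\o lner function is
\[
\Fol(n)=\min\{|F| : \emptyset\neq F\subseteq G\text{ finite},\ |F\cup SF|\leq(1+1/n)|F|\},
\]
where $\min\emptyset=\infty$. Two basic tools for bounding it from below are the theorems of Loomis and Whitney \cite{LW} and of Coulhon and Saloff-Coste \cite{CS}.

\begin{theorem}\label{Th_LW}
Let $F$ be a finite nonempty subset of $\mathbb{Z}^{N}$, and let $p_i$ be the number of lines parallel to the $i$-th axis which meet $F$. Then $|F|^{N-1}\leq p_1\cdots p_N$.
\end{theorem}

\begin{theorem}\label{Th_CS}
The number $\Fol(n)$ is at least half the cardinality of the ball of radius $\lfloor n/2\rfloor$ in $G$.
\end{theorem}

Gromov \cite{Gro} studied the same problem with dimensions in place of cardinalities. Given a field $\kk$, the \emph{linear F\o lner function} of $G$ is
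\[
\Fol_{\kk}(n)=\min\{\dim W : \dim(W+SW)\leq(1+1/n)\dim W\},
\]
where $W$ runs over the nonzero finite-dimensional subspaces of $\kk[G]$ and $SW=\sum_{s\in S}sW$. For infinite $G$ we have $n\leq\Fol_{\kk}(n)\leq\Fol(n)$. Bartholdi \cite{Bar2} proved that $\Fol_{\kk}$ takes finite values exactly when $G$ is amenable, and D'Adderio \cite{DA} developed the theory for general algebras. Both of the obvious bounds can give the true order, as is shown in \cite{Gro}.

\begin{theorem}\label{Th_Gro}
If $G$ is left orderable, then $\Fol_{\kk}=\Fol$. If $G$ is the wreath product $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{Z}$, then $\Fol_{\kk}$ grows linearly, whereas $\Fol$ grows exponentially.
\end{theorem}

This leaves the problem of estimating $\Fol_{\kk}$, and of comparing it with $\Fol$, for amenable groups which are far from orderable. The basic examples are the groups $G_\omega$ of intermediate growth constructed by Grigorchuk \cite{Gri}. They are indexed by the sequences $\omega$ on three symbols which are not eventually constant. They have many finite subgroups, and finite subgroups are the cause of the collapse in Theorem \ref{Th_Gro}. Can their linear F\o lner functions be linear, or at least polynomial? We know of no superlinear lower bound in the literature for any of the torsion groups $G_\omega$. Our main result answers this question over all fields. We call $f$ \emph{superpolynomial} when $f(n)/n^{p}\rightarrow\infty$ for every $p$.

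\begin{theorem}\label{Th_main}
Let $\kk$ be any field.
\begin{enumerate}
\item For every group $G_\omega$, the function $\Fol_{\kk}$ is superpolynomial. Moreover $\Fol_{\kk}(n)\geq2^{cn}$ for infinitely many $n$, where $c>0$ is an absolute constant.
\item Suppose the constant runs of $\omega$ have bounded length, as is the case for the first Grigorchuk group. Then there is $c>0$, independent of $\kk$, such that $\Fol_{\kk}(n)\geq2^{cn}$ for all large $n$.
\item For every superpolynomial function $f$, there is a torsion group $G_\omega$, independent of $\kk$, such that $\Fol_{\kk}(n)\leq f(n)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The groups $G_\omega$ contain direct products of many infinite subgroups, and for sets one can exploit this through Theorem \ref{Th_LW}. For subspaces there are three obstacles.
\begin{itemize}
\item A subspace of small dimension may have a very large support, so the averaging argument behind Theorem \ref{Th_CS} is unavailable.
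\item A torsion group has no invariant order, so leading terms are not compatible with translations.
\item An element of finite order has eigenvectors in $\kk[G]$, so it cannot play the role of a shift.
\end{itemize}
We overcome them by combining the generators of each factor into one operator, with coefficients in a division algebra chosen according to $W$. On the relevant subspace this operator is a shift, and Gromov's method of leading terms then applies.

\bigskip

Section 2 contains elementary lemmas and the definition of the groups $G_\omega$. In Section 3 we prove the linear Loomis--Whitney inequality. Section 4 derives the lower bounds, for Grigorchuk groups and more generally for branch groups. In Section 5 we construct small almost invariant subspaces and complete the proof of Theorem \ref{Th_main}.

\section{The group algebra setting}

\subsection{The boundary of a subspace}

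For a finite subset $T$ of a group $G$ and a finite-dimensional subspace $W$ of $\kk[G]$, we set
\[
\partial_TW:=\dim(W+TW)-\dim W.
\]
We write $|g|$ for the word length of $g$ with respect to $S$, and $\ell(T):=\sum_{t\in T}|t|$.

\begin{lemma}\label{Lem_length}
We have $\partial_TW\leq\ell(T)\,\partial_SW$.
\end{lemma}

\begin{proof}
For $g,h\in G$, the inclusion $W+ghW\subseteq(W+gW)+g(W+hW)$ gives $\partial_{\{gh\}}W\leq\partial_{\{g\}}W+\partial_{\{h\}}W$. Hence $\partial_{\{t\}}W\leq|t|\,\partial_SW$. We conclude since $\partial_TW\leq\sum_{t\in T}\partial_{\{t\}}W$.
\end{proof}

The next lemma is a standard filtration argument (compare \cite{DA}). It allows us to construct almost invariant subspaces in a larger group.

\begin{lemma}\label{Lem_sub}
Assume $G=\langle S\rangle$ is a subgroup of $\widehat G$. Let $W$ be a nonzero finite-dimensional subspace of $\kk[\widehat G]$ with $\partial_SW\leq(\dim W)/n$. Then the linear F\o lner function of $G$ satisfies $\Fol_{\kk}(n)\leq\dim W$.
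\end{lemma}

\begin{proof}
Choose distinct cosets $Gg_1,\ldots,Gg_r$ such that $W\subseteq\bigoplus_j\kk[G]g_j$. For a subspace $U$ of this sum, let $U_j\subseteq\kk[G]$ consist of the coefficients of $g_j$ in the elements of $U\cap\bigoplus_{i\leq j}\kk[G]g_i$. Then $\dim U=\sum_j\dim U_j$ and $W_j+SW_j\subseteq(W+SW)_j$. Therefore
\[
\sum_j\partial_SW_j\leq\partial_SW\leq\frac1n\sum_j\dim W_j,
\]
and some nonzero $W_j$ satisfies $\partial_SW_j\leq(\dim W_j)/n$.
\end{proof}

\subsection{The Grigorchuk groups}\label{Sub_Gri}

Automorphisms of the binary tree $\{0,1\}^{\ast}$ act on the left. The \emph{section} of an automorphism $g$ at a vertex $v$ is the automorphism $g_v$ defined by $g(vw)=g(v)g_v(w)$. We write $g=(g_0,g_1)$ when $g$ fixes the first level. Let $a$ be the automorphism which changes the first letter.

Let $B$ be the Klein four-group and $\Gamma=\langle a\rangle\ast B$ the free product. Throughout the paper, $\omega=(\omega_0,\omega_1,\ldots)$ is a sequence in $B\setminus\{1\}$ which is not eventually constant. We define actions $\rho_i$, $i\geq0$, of $\Gamma$ on the tree by $\rho_i(a)=a$ and, for $x\in B$,
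\[
\rho_i(x)=
\begin{cases}
(1,\rho_{i+1}(x)) & \text{if }x\in\{1,\omega_i\},\\
(a,\rho_{i+1}(x)) & \text{otherwise.}
\end{cases}
\]
The group $G_i:=\rho_i(\Gamma)$ is generated by $S_i:=\{a\}\cup\rho_i(B\setminus\{1\})$. The Grigorchuk group is $G_\omega:=G_0$, with $S:=S_0$.

The sections at the vertex $1$ of $\rho_i(B)$ and $a\rho_i(B)a$ generate $G_{i+1}$. By induction on the level, each $G_i$ is thus transitive on every level. In particular, it is infinite.

We recall from \cite{Gri} that $G_\omega$ has subexponential growth, that its balls of radius $n$ have at least $\exp(c\sqrt n)$ elements for some $c>0$, and that it is a torsion group when each of the three symbols occurs infinitely often in $\omega$. The first Grigorchuk group is obtained when $\omega$ runs periodically through the three symbols.

\section{Loomis--Whitney type estimates in tensor products}

Let $M$ be a $\kk$-vector space and $V$ a finite-dimensional subspace of $\mathrm{End}_{\kk}(M)$ containing the identity. For a subspace $X$ of $M$, write $VX$ for the span of the vectors $vx$ with $v\in V$ and $x\in X$. We say that $(M,V)$ is \emph{aperiodic} when
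\begin{equation}\label{aper}
\dim VX\geq\dim X+1
\end{equation}
for every nonzero finite-dimensional subspace $X$, that is, when no such subspace is stable under $V$.

This property is preserved by any field extension $K/\kk$. Indeed, let $X\subseteq M\otimes K$ be a nonzero finite-dimensional stable $K$-subspace. The vectors $(1\otimes\varphi)(x)$, with $x\in X$ and $\varphi:K\rightarrow\kk$ a $\kk$-linear form, then span a nonzero finite-dimensional stable subspace of $M$.

\subsection{Operators without eigenvectors}

Condition (\ref{aper}) concerns the whole space $V$. We first transfer it to a single operator with matrix coefficients. The elements of $V\otimes\mathrm{M}_q(\kk)$ act naturally on $M\otimes\kk^{q}$.

\begin{lemma}\label{Lem_eigen}
Assume $\kk$ is algebraically closed and $(M,V)$ is aperiodic. Let $X\subseteq M$ have finite dimension $h$, and let $q>h^{2}+1$. Then there is a nonempty Zariski open subset of $V\otimes\mathrm{M}_q(\kk)$ whose elements have no eigenvector in $X\otimes\kk^{q}$.
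\end{lemma}

\begin{proof}
Set $E=V\otimes\mathrm{M}_q(\kk)$. For $1\leq r\leq h$, the tensors of rank $r$ in $X\otimes\kk^{q}$ form a variety $R_r$ of dimension $r(h+q-r)\leq rq+h^{2}$.

Consider $w=\sum_{j=1}^{r}x_j\otimes f_j$ in $R_r$, and let $X'$ be the span of the $x_j$. The $f_j$ are linearly independent, so a matrix can take arbitrary values on them. The linear map $y\mapsto yw$ therefore sends $E$ onto $VX'\otimes\kk^{q}$. By (\ref{aper}), this space has dimension at least $(r+1)q$. For each $\lambda\in\kk$, the equation $yw=\lambda w$ thus defines an affine subspace of $E$ of codimension at least $(r+1)q$.

It follows that the variety of triples $(w,\lambda,y)\in R_r\times\kk\times E$ with $yw=\lambda w$ has dimension at most
\[
rq+h^{2}+1+\dim E-(r+1)q<\dim E.
\]
Its projection to $E$ is not dense. It remains to remove the closures of these projections for $r=1,\ldots,h$.
\end{proof}

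The integer $q$ depends on $X$, and passing to $X\otimes\kk^{q}$ multiplies dimensions by $q$. To avoid this loss, we replace the matrix algebra by a division algebra. Ivanyos, Qiao and Subrahmanyam \cite{IQS} use the same device to prove their regularity lemma for ranks of matrix spaces.

Let $D$ be a division algebra over $\kk$. We regard $M\otimes_{\kk}D$ as a right $D$-vector space. The space $V\otimes_{\kk}D$ acts on it $D$-linearly by $(v\otimes t)(x\otimes d)=vx\otimes td$.

\begin{corollary}\label{Cor_div}
Keep the hypotheses of Lemma \ref{Lem_eigen}. Let $D$ be a central division algebra of degree $q$ over a field $K\supseteq\kk$. Then there exists $y\in V\otimes_{\kk}D$ such that $X\otimes_{\kk}D$ contains no nonzero $y$-stable $D$-subspace.
\end{corollary}

\begin{proof}
Identify $D\otimes_K\overline K$ with $\mathrm{M}_q(\overline K)$. Since $K$ is infinite, $V\otimes_{\kk}D$ is Zariski dense in $V\otimes_{\kk}\mathrm{M}_q(\overline K)$. By Lemma \ref{Lem_eigen} applied over $\overline K$, it contains an element $y$ with no eigenvector in $X\otimes_{\kk}\overline K^{\,q}$. A nonzero $y$-stable subspace of $X\otimes_{\kk}D$ would give, after extension of scalars, an eigenvector in $X\otimes_{\kk}\mathrm{M}_q(\overline K)$. Any nonzero column of this vector would be an eigenvector in $X\otimes_{\kk}\overline K^{\,q}$.
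\end{proof}

\subsection{Chains over a division ring}

The following lemma is a special case of Kronecker's normal form for pencils. We include the proof because the scalars are not commutative.

\begin{lemma}\label{Lem_chain}
Let $y$ be an endomorphism of a right vector space $P$ over a division ring. Let $X\subseteq P$ be a finite-dimensional subspace containing no nonzero $y$-stable subspace. Then there are vectors $w_\alpha$ and integers $L_\alpha\geq1$ such that
\begin{enumerate}
\item the vectors $y^{j}w_\alpha$ with $0\leq j<L_\alpha$ form a basis of $X$,
\item the vectors $y^{j}w_\alpha$ with $0\leq j\leq L_\alpha$ form a basis of $X+yX$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\dim X$, the case $X=0$ being trivial. If $X\neq0$, then $X'=\{x\in X: yx\in X\}$ is a proper subspace of $X$. Let $w_\alpha$ and $L'_\alpha$ be given by the lemma for $X'$. The vectors $y^{j}w_\alpha$ with $0\leq j\leq L'_\alpha$ form a basis of $X'+yX'\subseteq X$. Complete it to a basis of $X$ by vectors $z_\beta$.

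The classes of the $y^{L'_\alpha}w_\alpha$ and the $z_\beta$ form a basis of $X/X'$. Since $y$ induces an injection $X/X'\rightarrow P/X$, the classes of the $y^{L'_\alpha+1}w_\alpha$ and the $yz_\beta$ form a basis of $(X+yX)/X$. It suffices to take the $w_\alpha$ with lengths $L'_\alpha+1$, together with the $z_\beta$ with length $1$.
\end{proof}

\subsection{The linear Loomis--Whitney theorem}

Consider aperiodic pairs $(M_i,V_i)$ for $i=1,\ldots,N$ and an arbitrary $\kk$-vector space $M_0$. We let $V_i$ act on the factor $M_i$ of
\[
M=M_0\otimes M_1\otimes\cdots\otimes M_N.
\]

\begin{theorem}\label{Th_linLW}
Over any field $\kk$, every nonzero finite-dimensional subspace $W$ of $M$ satisfies
\[
(\dim W)^{N-1}\leq\prod_{i=1}^{N}(\dim V_iW-\dim W).
\]
\end{theorem}

\begin{proof}
Extension of scalars preserves the hypotheses and all the dimensions, so we assume $\kk$ is algebraically closed. Choose finite-dimensional subspaces $X_i\subseteq M_i$ with $W\subseteq X_0\otimes\cdots\otimes X_N$. Choose distinct primes $q_1,\ldots,q_N$, different from the characteristic of $\kk$, with $q_i>(\dim X_i)^{2}+1$.

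Let $K=\kk(\xi,\eta)$ be the field of rational functions in two variables. Let $D_i$ be the $K$-algebra generated by $u,v$ with the relations
\[
u^{q_i}=\xi,\qquad v^{q_i}=\eta,\qquad uv=\zeta_ivu,
\]
where $\zeta_i$ is a primitive $q_i$-th root of unity. This symbol algebra is central simple of degree $q_i$. It is a central localization of the domain $\kk\langle u,v\rangle/(uv-\zeta_ivu)$, hence a division algebra. A tensor product of central division algebras of pairwise coprime degrees is a division algebra (see \cite{Pie}). Thus
\[
D=D_1\otimes_K\cdots\otimes_KD_N
\]
is a division algebra.

For each $i\geq1$, let $y_i\in V_i\otimes_{\kk}D_i$ be given by Corollary \ref{Cor_div} for $X_i$. Apply Lemma \ref{Lem_chain} to $X_i\otimes_{\kk}D_i$. We obtain a $D_i$-basis $y_i^{j}w_{i,\alpha}$, $0\leq j\leq L_{i,\alpha}$, of
\[
P_i=(X_i\otimes_{\kk}D_i)+y_i(X_i\otimes_{\kk}D_i),
\]
in which the vectors with $j<L_{i,\alpha}$ span $X_i\otimes_{\kk}D_i$. Set
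\[
P=X_0\otimes_{\kk}(P_1\otimes_K\cdots\otimes_KP_N)\subseteq M\otimes_{\kk}D.
\]
If $(x_\beta)$ is a basis of $X_0$, the vectors
\[
b_{\gamma,\mathbf{j}}=x_\beta\otimes y_1^{j_1}w_{1,\alpha_1}\otimes\cdots\otimes y_N^{j_N}w_{N,\alpha_N},\qquad0\leq j_i\leq L_{i,\alpha_i},
\]
form a $D$-basis of $P$. Here $\gamma=(\beta,\alpha_1,\ldots,\alpha_N)$ and $\mathbf{j}=(j_1,\ldots,j_N)$. Each $y_i$ acts $D$-linearly on $M\otimes_{\kk}D$, and
\begin{equation}\label{shift}
y_ib_{\gamma,\mathbf{j}}=b_{\gamma,\mathbf{j}+\mathbf{e}_i}\quad\text{when }j_i<L_{i,\alpha_i},
\end{equation}
where $\mathbf{e}_1,\ldots,\mathbf{e}_N$ is the standard basis of $\mathbb{Z}^{N}$.

Fix a total order on the labels $\gamma$, and order the indices $(\gamma,\mathbf{j})$ lexicographically. The \emph{leading index} of a nonzero vector of $P$ is the largest index at which it has a nonzero coordinate. By Gaussian elimination over $D$, the number of leading indices occurring in a $D$-subspace of $P$ equals its dimension. Let $F$ be the set of leading indices of $W_D=W\otimes_{\kk}D$. Then $|F|=\dim_{\kk}W$.

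The vectors of $W_D$ only involve indices with $j_i<L_{i,\alpha_i}$ for all $i$. Since translation by $\mathbf{e}_i$ preserves the order, (\ref{shift}) shows that $y_iW_D$ is a subspace of $P$ whose set of leading indices is $F+\mathbf{e}_i$. Moreover $W_D+y_iW_D\subseteq(V_iW)\otimes_{\kk}D$. Therefore
\[
|F\cup(F+\mathbf{e}_i)|\leq\dim_D(W_D+y_iW_D)\leq\dim_{\kk}V_iW.
\]
Let $p_i$ be the number of lines $\{\gamma\}\times(\mathbf{j}+\mathbb{Z}\mathbf{e}_i)$ which meet $F$. On each of them, the point following the last point of $F$ lies in $(F+\mathbf{e}_i)\setminus F$. Hence
\[
p_i\leq\dim V_iW-\dim W.
\]
Finally, translate the finitely many sets $F_\gamma=\{\mathbf{j}:(\gamma,\mathbf{j})\in F\}$ so that they become disjoint in $\mathbb{Z}^{N}$. Their union has $\dim W$ elements and meets at most $p_i$ lines parallel to the $i$-th axis. Theorem \ref{Th_LW} gives the result.
\end{proof}

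\noindent\textbf{Remarks:}
\begin{enumerate}
\item The inequality is sharp. Take $M_0=\kk$, $M_i=\kk[t_i]$ and $V_i=\kk+\kk t_i$. Equality holds for the space of polynomials of degree less than $L_i$ in each $t_i$.
\item With matrices in place of $D$, the same proof would lose the factor $q_1\cdots q_N$, for which we have no bound in terms of $\dim W$.
\end{enumerate}

\section{Lower bounds for linear F\o lner functions}

\subsection{Groups containing direct products}

\begin{theorem}\label{Th_prod}
Assume $G=\langle S\rangle$ contains a direct product $H_1\times\cdots\times H_N$, where each $H_i$ is an infinite group generated by a finite set $T_i$. Then, over any field and for all $n\geq1$,
\[
\Fol_{\kk}(n)\geq\prod_{i=1}^{N}\frac{n}{\ell(T_i)}.
\]
\end{theorem}

\begin{proof}
Set $M_i=\kk[H_i]$, and let $V_i$ be spanned by the identity and the left multiplications by the elements of $T_i$. The support of a nonzero finite-dimensional $V_i$-stable subspace would be a finite nonempty subset of $H_i$ stable under $T_i$, hence under $H_i$. As $H_i$ is infinite, $(M_i,V_i)$ is aperiodic.

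As a left module over $H_1\times\cdots\times H_N$, the space $\kk[G]$ is isomorphic to $M_0\otimes M_1\otimes\cdots\otimes M_N$, where $M_0$ has a basis indexed by the cosets. Let $W\neq0$ satisfy $\partial_SW\leq(\dim W)/n$. By Theorem \ref{Th_linLW} and Lemma \ref{Lem_length},
\[
(\dim W)^{N-1}\leq\prod_{i=1}^{N}\partial_{T_i}W\leq(\dim W)^{N}\prod_{i=1}^{N}\frac{\ell(T_i)}{n},
\]
which is the required bound on $\dim W$.
\end{proof}

Recall that a \emph{branch group} is a group acting faithfully and level-transitively on an infinite spherically homogeneous rooted tree, such that for each level the product of the rigid stabilizers of its vertices has finite index \cite{BGS}. The rigid stabilizer of $v$ consists of the elements acting trivially outside the subtree at $v$.

\begin{corollary}\label{Cor_branch}
Let $G$ be a finitely generated group and $\kk$ any field.
\begin{enumerate}
\item If $G$ is a branch group, then $\Fol_{\kk}$ is superpolynomial.
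\item If $G$ has an infinite finitely generated subgroup $H$ which contains a copy of $H\times H$, then there are $c,\alpha>0$ such that $\Fol_{\kk}(n)\geq\exp(cn^{\alpha})$ for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
1: The rigid stabilizers of the $N$ vertices of a level are conjugate, and their direct product has finite index in $G$. They are thus infinite and finitely generated. Theorem \ref{Th_prod} gives $\Fol_{\kk}(n)\geq c_Nn^{N}$ with $c_N>0$, and $N$ is arbitrarily large.

2: Let $\varphi_0,\varphi_1:H\rightarrow H$ be the embeddings of the two factors, and $T$ a finite generating set of $H$. Choose $\lambda\geq2$ such that each $\varphi_i(t)$, $t\in T$, has length at most $\lambda$ with respect to $T^{\pm1}$. The images of the $2^{m}$ maps $\varphi=\varphi_{i_1}\cdots\varphi_{i_m}$ generate their direct product, and $\ell(\varphi(T))\leq C\lambda^{m}$ for a constant $C$. So $\Fol_{\kk}(n)\geq2^{2^{m}}$ whenever $n\geq2C\lambda^{m}$. This gives the assertion with $\alpha=\log2/\log\lambda$.
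\end{proof}

\subsection{Direct products in the Grigorchuk groups}

To reach an exponential bound, we need $2^{m}$ factors whose generators have length $O(2^{m})$. We obtain them from the usual substitutions for these groups (see \cite{Gri,Lys}). For $i\geq0$, let $e_i\geq1$ be the least integer such that $\omega_{i+e_i}\neq\omega_i$, and set $c_i=\omega_{i+e_i}$. We define
\begin{itemize}
\item the endomorphism $\sigma_i$ of $\Gamma$ which fixes $B$ pointwise and sends $a$ to $ac_ia$,
\item the normal closure $R_i$ of $\omega_i$ and $(ac_i)^{2^{e_i+1}}$ in $\Gamma$,
\item the subgroup $\Lambda_i=R_i\cap[\Gamma,\Gamma]$.
\end{itemize}
The quotient $\Gamma/R_i$ is dihedral of order $2^{e_i+2}$, and $[\Gamma,\Gamma]$ has index $8$. Thus $\Lambda_i$ has finite index in $\Gamma$.

\begin{lemma}\label{Lem_lift}
For $u\in\Lambda_i$, we have $\rho_i(\sigma_i(u))=(1,\rho_{i+1}(u))$. If $i\geq1$, we also have $\sigma_i(u)\in\Lambda_{i-1}$.
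\end{lemma}

\begin{proof}
Write $c=c_i$. Since $c\notin\{1,\omega_i\}$, we have $\rho_i(aca)=(\rho_{i+1}(c),a)$. Hence, for every $u\in\Gamma$,
\[
\rho_i(\sigma_i(u))=(\theta(u),\rho_{i+1}(u)),
\]
where the homomorphism $\theta$ sends $a$, $c$ and $\omega_i$ to $\rho_{i+1}(c)$, $a$ and $1$ respectively. Now
\[
\rho_j(ac)^{2}=
\begin{cases}
(\rho_{j+1}(c),\rho_{j+1}(c)) & \text{if }\omega_j=c,\\
(\rho_{j+1}(ca),\rho_{j+1}(ac)) & \text{otherwise.}
\end{cases}
\]
So $\rho_{i+e_i}(ac)^{4}=1$, and by descending induction the order of $\rho_{i+1}(ac)$ divides $2^{e_i+1}$. As $\theta(ac)=\rho_{i+1}(ac)^{-1}$, the map $\theta$ is trivial on $R_i$. This proves the first assertion.

Since $\sigma_i$ preserves $[\Gamma,\Gamma]$, it remains to show $\sigma_i(\Lambda_i)\subseteq R_{i-1}$. If $\omega_{i-1}=\omega_i$, then $c_{i-1}=c$ and $e_{i-1}=e_i+1$. From $\sigma_i(\omega_i)=\omega_i$ and $\sigma_i(ac)=(ac)^{2}$ we get $\sigma_i(R_i)\subseteq R_{i-1}$.

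If $\omega_{i-1}\neq\omega_i$, then $e_{i-1}=1$. The group $\Gamma/R_{i-1}$ is dihedral of order $8$, generated by $a$ and the image $\{1,z\}$ of $B$. The image of $\sigma_i(\Gamma)$ lies in its abelian subgroup $\langle z,aza\rangle$. Hence $\sigma_i([\Gamma,\Gamma])\subseteq R_{i-1}$.
\end{proof}

\begin{theorem}\label{Th_lower}
There are positive integers $C(1)\leq C(2)\leq\cdots$ such that, for every $\omega$, every field $\kk$ and all $m,n\geq1$, the linear F\o lner function of $G_\omega$ satisfies
\[
\Fol_{\kk}(n)\geq\left(\frac{n}{C(e_{m-1})\,2^{m}}\right)^{2^{m}}.
\]
\end{theorem}

\begin{proof}
Set $\psi=\rho_0\sigma_0\sigma_1\cdots\sigma_{m-1}$. By repeated use of Lemma \ref{Lem_lift}, for $u\in\Lambda_{m-1}$ the automorphism $\psi(u)$ acts as $\rho_m(u)$ on the subtree at $1^{m}$ and trivially elsewhere. The group $H=\psi(\Lambda_{m-1})$ is infinite, because $\rho_m(\Lambda_{m-1})$ has finite index in $G_m$.

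The subgroup $\Lambda_{m-1}$ is finitely generated and is determined by the triple $(\omega_{m-1},c_{m-1},e_{m-1})$. For each such triple, fix generators $u_1,\ldots,u_r$, and let $\nu_j$ be the number of letters $a$ in the reduced word $u_j$. Each substitution $\sigma_i$ at most doubles the number of letters $a$. After merging consecutive letters of $B$, we obtain $|\psi(u_j)|\leq2^{m+1}\nu_j+1$.

Since $G_\omega$ is transitive on the $2^{m}$ vertices of level $m$, each of them can be written $v=t_v(1^{m})$ with $|t_v|<2^{m}$. The groups $H_v=t_vHt_v^{-1}$ act on disjoint subtrees, so they generate their direct product. The group $H_v$ is generated by $T_v=\{t_v\psi(u_j)t_v^{-1}:1\leq j\leq r\}$, and
\[
\ell(T_v)\leq2^{m}\sum_{j=1}^{r}(2\nu_j+2).
\]
Let $C(e)$ be the maximum of the last sum over the finitely many triples with $e_{m-1}\leq e$. The result follows from Theorem \ref{Th_prod}.
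\end{proof}

\section{Upper bounds and conclusion}

\subsection{Long constant runs}

When $\omega$ has a long constant run starting at $m$, many conjugates of one generator of $G_m$ generate a finite group. We can then sum over this group, as in Gromov's treatment of wreath products \cite{Gro}.

\begin{lemma}\label{Lem_run}
Assume $\omega_m=\cdots=\omega_{m+L-1}$ with $L\geq1$. For every $h$ with $1\leq h\leq2^{L}$, there is a subspace $U$ of $\kk[G_m]$ such that $\dim U=h$ and $\partial_{S_m}U\leq2$.
\end{lemma}

\begin{proof}
Choose $x\in B\setminus\{1,\omega_m\}$, and set
\[
c=\rho_m(x),\quad d=\rho_m(\omega_m),\quad c'=\rho_{m+L}(x),\quad d'=\rho_{m+L}(\omega_m).
\]
Then $S_m=\{a,c,d,cd\}$. The element $d$ acts as $d'$ on the subtree at $1^{L}$ and trivially elsewhere. On level $L$, the element $c$ fixes $1^{L}$ and $1^{L-1}0$, with sections $c'$ and $a$. On every other vertex of this level, it changes the letter following the first $0$ and has trivial section.

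The group $\langle a,c\rangle$ is transitive on level $L$, by the same induction as in \S\,\ref{Sub_Gri}. On this level $a$ has no fixed point and $c$ has exactly two. The Schreier graph of $\{a,c\}$ is therefore a path with $2^{L}$ vertices from $1^{L}$ to $1^{L-1}0$, with a loop labelled $c$ at each end.

Consider the alternating words $w_0=1$, $w_1=a$, $w_2=ca$, $w_3=aca,\ldots$ For $j<2^{L}$, a walk of length $j$ starting at $1^{L}$ cannot use the loop at the other end. So the section of $w_j^{-1}$ at $1^{L}$ is a power of $c'$, which commutes with $d'$. It follows that $w_j^{-1}dw_j$ acts as $d'$ on the subtree at $w_j^{-1}(1^{L})$ and trivially elsewhere. These elements commute and have square $1$. Hence
\[
Q=\langle w_j^{-1}dw_j:0\leq j<h\rangle
\]
is a finite group, and it fixes level $L$ pointwise.

Set $\Sigma=\sum_{g\in Q}g$, and let $U$ be spanned by the $w_j\Sigma$ with $0\leq j<h$. The vertices $w_j(1^{L})$ are distinct, so the cosets $w_jQ$ are distinct and $\dim U=h$. By the definition of $Q$, we have $dw_j\Sigma=w_j\Sigma$ for $j<h$. Moreover $aw_0=w_1$, and $\{aw_j,cw_j\}=\{w_{j-1},w_{j+1}\}$ for $j\geq1$. Thus $U+S_mU\subseteq U+\kk\,c\Sigma+\kk\,w_h\Sigma$.
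\end{proof}

\begin{theorem}\label{Th_upper}
Assume $m\geq1$ and $\omega_{m-1}\neq\omega_m=\cdots=\omega_{m+L-1}$. Then, over any field, the linear F\o lner function of $G_\omega$ satisfies
\[
\left(\frac{n}{C(1)\,2^{m}}\right)^{2^{m}}\leq\Fol_{\kk}(n)\leq(5n)^{2^{m}}\qquad\text{for }1\leq n\leq2^{L}/5.
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{Th_lower} with $e_{m-1}=1$. For the upper bound, set $N=2^{m}$ and $h=5n$. Let $U$ be given by Lemma \ref{Lem_run}, and set $U^{+}=U+S_mU$.

The action and the sections on level $m$ embed $G_\omega$ in $\widehat G=G_m^{N}\rtimes\mathrm{Sym}(N)$. Let $\Pi\in\kk[\widehat G]$ be the sum of the elements of $\mathrm{Sym}(N)$, and put
\[
W=U^{\otimes N}\,\Pi,\qquad\text{where }U^{\otimes N}\subseteq\kk[G_m]^{\otimes N}=\kk[G_m^{N}].
\]
Then $\dim W=h^{N}$, and $W$ is stable under left multiplication by $\mathrm{Sym}(N)$.

Each $s\in S$ can be written $(s_v)_v\,\pi$ with $\pi\in\mathrm{Sym}(N)$ and $s_v\in S_m\cup\{1\}$, where $s_v=1$ unless $v$ is $1^{m}$ or $1^{m-1}0$. Placing these two coordinates last, we get
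\[
W+SW\subseteq(U^{\otimes(N-2)}\otimes U^{+}\otimes U^{+})\,\Pi.
\]
Therefore
\[
\frac{\partial_SW}{\dim W}\leq\left(1+\frac2h\right)^{2}-1\leq\frac5h=\frac1n,
\]
and Lemma \ref{Lem_sub} gives $\Fol_{\kk}(n)\leq h^{N}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Th_main}]
1: For each fixed $m$, Theorem \ref{Th_lower} bounds $\Fol_{\kk}(n)$ from below by a positive multiple of $n^{2^{m}}$. So $\Fol_{\kk}$ is superpolynomial. Since $\omega$ is not eventually constant, $e_{m-1}=1$ for infinitely many $m$. For such $m$ and $n=2^{m+1}C(1)$, we obtain $\Fol_{\kk}(n)\geq2^{2^{m}}=2^{n/(2C(1))}$.

2: Suppose $e_i\leq e$ for all $i$, and set $C=C(e)$. Given $n\geq4C$, choose $m\geq1$ with $2^{m}\leq n/(2C)<2^{m+1}$. Theorem \ref{Th_lower} yields $\Fol_{\kk}(n)\geq2^{2^{m}}\geq2^{n/(4C)}$.

3: We build $\omega$ from consecutive constant runs whose symbols cycle through $B\setminus\{1\}$, so that $G_\omega$ is a torsion group. The first run has length $1$. Suppose the next run is to start at position $m\geq1$. Since $f$ is superpolynomial, there is $n\geq m$ with $f(n)\geq(5n)^{2^{m}}$. We give this run a length $L$ such that $2^{L}\geq5n$. By Theorem \ref{Th_upper}, $\Fol_{\kk}(n)\leq f(n)$ for every field $\kk$, whatever the later terms of $\omega$ are. As $m$ tends to infinity, this gives infinitely many values of $n$.
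\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item In terms of the isoperimetric profile, assertion 2 says the following. In the group algebra of the first Grigorchuk group, every subspace $W$ of finite dimension $r\geq2$ satisfies $\partial_SW\geq cr/\log r$, with an absolute constant $c>0$.

\item By Theorem \ref{Th_CS}, every $G_\omega$ satisfies $\Fol(n)\geq\exp(c\sqrt n)$ for some $c>0$ and all large $n$. Assertion 3 with $f(n)=n^{\log n}$ thus gives torsion groups of subexponential growth whose two F\o lner functions are inequivalent. For these groups the linear analogue of Theorem \ref{Th_CS} fails.

\item We do not determine the exact order of $\Fol_{\kk}$ for the first Grigorchuk group. Its balls of radius $R$ have at most $\exp(CR^{0.77})$ elements \cite{Bar1}. Hence some ball $F$ of radius $O(n^{1/0.23})$ satisfies $|F\cup SF|\leq(1+1/n)|F|$. Together with Theorem \ref{Th_main}, this gives, for all large $n$ and every field,
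\[
\exp(cn)\leq\Fol_{\kk}(n)\leq\Fol(n)\leq\exp(n^{3.4}).
\]
\end{enumerate}

\end{document}
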